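# Upper Limits on the Radio Emission from the Leptonic Annihilation of Dark Matter: The Galactic Signal and the Excess Radio Flux of Extragalactic Origin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper limits on the synchrotron emission of annihilating dark matter that hold for every annihilation channel, including cascades into four or more leptons, and every mass up to 1 TeV. The main limit applies to each line of sight through the Galaxy. It allows any magnetic field, radiation field, gas distribution and halo size, and any homogeneous diffusion coefficient that grows at most linearly with energy. Its constant is optimal to within 4%. For an NFW halo with local density 0.3 GeV cm⁻³ and a cross section obeying the Planck bound, Galactic dark matter can supply the unexplained ARCADE–2 flux only if $\int B^2dz$ towards the pole exceeds $310\ \mu{\rm G}^2\,{\rm kpc}$. Standard field models give 13 to 181. A second limit covers stratified fields of arbitrary strength, and a third bounds the extragalactic signal in terms of the cosmic magnetic energy.

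## 1 Introduction

Galactic dynamics, lensing and the cosmic microwave background (CMB) all point to dark matter (DM), with $\Omega_{\rm dm}h^2=0.120$ [1]. If DM annihilates, the electrons and positrons it produces radiate in cosmic magnetic fields. Radio observations therefore complement laboratory and $\gamma$-ray searches. Their interpretation, however, depends on poorly known fields and propagation parameters.

The ARCADE–2 experiment, combined with surveys at lower frequencies, found an isotropic radio background [2] several times brighter than the sum of known sources [3]. Fornengo et al. [4] and Hooper et al. [5] showed that light DM annihilating into leptons in extragalactic halos can fit it. Fairbairn and Grothaus [6] excluded those fits with AMS positron data, while noting that stronger fields could restore them. The smoothness of the background is a further difficulty [7]. Fang and Linden [8] nevertheless found a model compatible with both constraints, using extended substructure and strong cluster fields. Emission before structure formation was constrained in Ref. [9].

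The Galactic signal has been computed for discrete sets of field and propagation models [10, 11], and its maximum over the field normalization has been studied for a fixed injection spectrum [12]. Fortes, Miranda, Stecker and Wuensche [13] considered annihilation into four leptons through a light boson $V$, for masses of 5 to 20 GeV in one Galactic model. They found a signal stronger than that of direct annihilation, but below the excess in the region that ARCADE–2 observed.

These calculations leave open whether another mass, channel, field or diffusion law would succeed. Here we bound all such choices at once. Our main result is Eq. (4.7), and Eqs. (4.12) and (4.13) treat strong fields and extragalactic halos. To our knowledge these inequalities are new. All numbers follow from the series and closed forms given below.

Section 2 specifies the particle physics and Section 3 the transport and radiation. Section 4 derives the limits and compares them with the data. Section 5 states what remains open.

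## 2 The Dark Matter Model

A self-conjugate particle of mass $m$ and density $\rho(\mathbf r)$ injects leptons at the rate

$$Q(E,\mathbf r)=\rho^2(\mathbf r)\,s(E),\qquad s(E)=\frac{\langle\sigma v\rangle}{2m^2}\frac{dN}{dE},\tag{2.1}$$

where $N$ counts electrons and positrons together. We allow any non-negative spectrum supported on $E\le m$. Direct annihilation into $e^+e^-$ has $dN/dE=2\delta(E-m)$. The channel $V,V\to2e^+,2e^-$ with a light $V$ has $dN/dE=4/m$ [14]. We define

$$S(E)=\int_E^m s\,dE',\qquad p=\int_0^m E\,s\,dE=f_e\frac{\langle\sigma v\rangle}{m},\tag{2.2}$$

where $f_e$ is the energy fraction carried by $e^\pm$. The injected power per unit volume is $p\rho^2$. Our limits depend on the particle model only through $p$.

The CMB constrains nearly the same quantity. Planck gives $f_{\rm eff}\langle\sigma v\rangle/m<3.2\times10^{-28}\ {\rm cm^3\,s^{-1}\,GeV^{-1}}$ at 95% confidence [1]. Here $f_{\rm eff}$ is the energy-weighted deposition efficiency of the annihilation products. For $e^\pm$ above 100 MeV the efficiency is about 0.4 or more, with an uncertainty near 10% [15]. Provided that the cross section at recombination is no smaller than in halos, as for $s$-wave annihilation, we have

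$$p\le8\times10^{-28}\ {\rm cm^3\,s^{-1}\,GeV^{-1}}.\tag{2.3}$$

We use this value in all numerical results. Combinations that include ACT data [16] would raise it by up to 25%. Leptons injected below 100 MeV are omitted, since their emission at 3.3 GHz is negligible in fields below a milligauss.

## 3 Astrophysical Configurations and Synchrotron Functions

The lepton density $f(E,\mathbf r)\ge0$ obeys the stationary equation

$$-\nabla\cdot(D\nabla f)-\frac{\partial}{\partial E}\big(b(E,\mathbf r)f\big)=Q.\tag{3.1}$$

It vanishes for $E>m$ and on the boundary of the diffusion zone, which may have any shape and may be all of space. We take the momenta to be isotropic and ultrarelativistic. Absorption of the radio waves would only lower the signal.

The loss rate has a floor,

$$b(E,\mathbf r)\ge Cu_0E^2,\qquad C=\frac{4\sigma_Tc}{3m_e^2c^4}.\tag{3.2}$$

The CMB has energy density $0.26\ {\rm eV\,cm^{-3}}$, and its Klein–Nishina correction is about 2% at 1 TeV [17]. For $m\le1$ TeV we may therefore always take $u_0=0.25\ {\rm eV\,cm^{-3}}$, that is, $8\pi u_0=10.07\ \mu{\rm G}^2$.

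Let $B_\perp$ be the field component normal to the line of sight, and put $u_\perp=3B_\perp^2/16\pi$. The standard synchrotron emissivity [17] can be written as

$$4\pi\nu j_\nu=Cu_\perp\int E^2k(x)f\,dE,\qquad k(x)=c_k\,xF(x),\qquad F(x)=x\int_x^\infty K_{5/3}(x')\,dx'.\tag{3.3}$$

Here $c_k=9\sqrt3/8\pi$, $x=\nu/\nu_c$ and $\nu_c=16.1\,{\rm MHz}\,(B_\perp/\mu{\rm G})(E/{\rm GeV})^2$. For a tangled field, Eq. (3.3) is averaged over field directions, and $u_\perp$ averages to $u_B=B^2/8\pi$. The intensity is $I_\nu=\int j_\nu\,d\ell$ and the brightness temperature is $T=c^2I_\nu/2k_B\nu^2$.

We need several maxima involving $F$ and $H(x)=\int_x^\infty x'^{-1/2}F\,dx'$. In the representation

$$K_{5/3}(x)=\tfrac12\int_{-\infty}^{\infty}\exp\left(\tfrac53t-x\cosh t\right)dt,$$

the exponent is jointly concave in $(\ln x,t)$. Marginals of log-concave functions are log-concave [18], so $K_{5/3}$ is log-concave in $\ln x$. Tail integration and multiplication by powers of $x$ preserve this property. Thus $F$ and $H$ share it, and each of $xF$, $\sqrt xF$ and $\sqrt xH$ has a single maximum.

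The Bessel series and the Mellin transform of $F$ give

$$\begin{aligned}F(x)={}&2.1495x^{1/3}-1.8138x+0.4030x^{7/3}-0.1424x^{11/3}\\&+0.0605x^{13/3}-0.0076x^{17/3}+0.0024x^{19/3}-\dots,\\ \int_0^\infty x^\alpha F\,dx={}&\frac{2^{\alpha+1}}{\alpha+2}\,\Gamma\!\left(\frac\alpha2+\frac73\right)\Gamma\!\left(\frac\alpha2+\frac23\right).\end{aligned}\tag{3.4}$$

In particular $H(0)=2.0824$, and $H(x)$ follows by termwise integration. The maximum of $k$ is 0.42, at $x=1.33$, so

$$k(x)<\kappa\equiv0.43.\tag{3.5}$$

The maximum of $\sqrt xF$ is $M=0.664$, at $x_1=0.806$, where $H(x_1)=0.735$.

For a lepton cooling from $E_s$, with $x_s=x(E_s)$, the relevant average of the kernel is

$$\frac1{E_s}\int_0^{E_s}k\,dE=\frac{\sqrt{x_s}}2\int_{x_s}^\infty k\,x^{-3/2}dx=\frac{c_k}2\sqrt{x_s}\,H(x_s).\tag{3.6}$$

Its maximum is 0.231, at $x_s=0.41$.

To handle diffusion we use a slightly larger kernel:

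$$\tilde k(x)=c_kM\sqrt x\quad(x\le x_1),\qquad\tilde k(x)=k(x)\quad(x\ge x_1).\tag{3.7}$$

Then $\tilde k\ge k$, and $\tilde k/\sqrt x$ is non-increasing in $x$. Equivalently, $E\tilde k$ is non-decreasing in $E$.

For $x_s\le x_1$, the average (3.6) of $\tilde k$ equals $\frac12c_k\sqrt{x_s}\,[H(x_1)+M\ln(x_1/x_s)]$. This peaks where the bracket equals $2M$. For $x_s\ge x_1$ the average coincides with Eq. (3.6) and is decreasing. Hence, for every $E_s$,

$$\frac1{E_s}\int_0^{E_s}\tilde k\,dE\le c_kM\sqrt{x_1}\,\exp\left(\frac{H(x_1)}{2M}-1\right)=0.237<\eta\equiv0.24.\tag{3.8}$$

Exchanging the order of integration gives, for every injection spectrum,

$$\int_0^m\tilde k\,S\,dE=\int_0^m dE_s\,s(E_s)\int_0^{E_s}\tilde k\,dE\le\eta\,p.\tag{3.9}$$

For the Galaxy we use the NFW profile [19], $\rho=\rho_s(r_s/r)(1+r/r_s)^{-2}$, with the parameters of Ref. [13]. These are $\rho_s=0.184\ {\rm GeV\,cm^{-3}}$, $r_s=24.42$ kpc and $r_\odot=8.33$ kpc, so that $\rho_\odot=0.3\ {\rm GeV\,cm^{-3}}$.

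## 4 Results for the Radio Emission

### 4.1 The Four-Lepton Channel and Direct Annihilation

Because Eq. (3.1) is linear, the signal at a given frequency and direction is $T=\int s\,Y\,dE$. The response $Y(E)$ is the halo function of Ref. [10], up to normalization. Thus

$$T=\int\frac{Es(E)}p\;\frac{p\,Y(E)}E\,dE.\tag{4.1}$$

The first factor is a probability density. The second is the signal of direct $e^+e^-$ annihilation at mass $E$ with the same $p$. At fixed $p$, therefore, no cascade outshines direct annihilation at its best mass, whatever the propagation model.

At equal mass and cross section, the comparison can be made exactly when leptons cool in place with $b\propto E^2$ and a fixed $B_\perp$. Equation (3.6) then gives $Y\propto H(x_s)$. With $x_m=x(m)$,

$$\frac{T_{4e}}{T_{2e}}=2\int_0^1\frac{H(x_m/\xi^2)}{H(x_m)}\,d\xi=2-\frac{2\sqrt{x_m}}{H(x_m)}\int_{x_m}^\infty\frac Fx\,dx.\tag{4.2}$$

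By log-concavity, the first integrand decreases with $x_m$. The ratio thus falls monotonically from 2 to 0, and Eq. (3.4) shows that it crosses 1 at $x_m=0.153$. In this limit the cascade is brighter precisely when

$$\nu<2.5\,{\rm MHz}\,(B_\perp/\mu{\rm G})(m/{\rm GeV})^2,$$

and never by more than a factor of two. The comparison in Ref. [13] also includes a difference in cross sections, which are 30 to 300 times larger for the cascades than for the direct channels.

### 4.2 An Upper Limit on the Galactic Emission

Let $D=D(E)>0$ be independent of position, with $D/E$ non-increasing. This includes every law $D\propto E^\delta$ with $\delta\le1$, and so all the models of Refs. [10, 13]. The field is arbitrary, and so is the loss rate apart from Eq. (3.2).

For position-dependent losses, Eq. (3.1) has no closed solution. We avoid solving it by working with

$$U(E,\mathbf r)=\int_E^mD(E')f(E',\mathbf r)\,dE',\qquad\tau(E)=\int_E^m\frac{D(E')}{Cu_0E'^2}\,dE'.$$

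The variable $\tau$ is that of Syrovatskii [20], evaluated for the loss floor. Integrating the unknown to obtain an inequality is a device familiar from free-boundary problems [21].

Integration of Eq. (3.1) over all energies above $E$ gives $-\nabla^2U+bf=\rho^2S$. Since $\partial_\tau U=Cu_0E^2f$, this reads

$$\partial_\tau U-\nabla^2U=\rho^2S-(b-Cu_0E^2)f\le\rho^2S.\tag{4.3}$$

All the unknown losses now appear in one term of definite sign.

The function $U$ vanishes at $\tau=0$ and on the boundary. The heat kernel of the diffusion zone is non-negative and bounded by the free kernel $G_t=(4\pi t)^{-3/2}e^{-r^2/4t}$. Define the largest Gaussian average of the source,

$$\rho_*^2(\mathbf r)=\sup_{t>0}\,(G_t*\rho^2)(\mathbf r).\tag{4.4}$$

Duhamel's formula gives

$$U\le\int_0^\tau S\,(G_{\tau-\tau'}*\rho^2)\,d\tau'\le\rho_*^2\int_0^\tau S\,d\tau'.$$

In terms of energy, this says that at every point and for every $E$,

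$$\int_E^mDf\,dE'\le\rho_*^2(\mathbf r)\int_E^mD\,\frac{S}{Cu_0E'^2}\,dE'.\tag{4.5}$$

Now fix $\mathbf r$ and $B_\perp$, and put $\psi(E)=E^2\tilde k/D=(E\tilde k)(E/D)$. Both factors are non-negative and non-decreasing, and $\psi(0)=0$. We may therefore integrate Eq. (4.5) against the positive measure $d\psi(E)$. Exchanging the order of integration and using Eq. (3.9), we find

$$\int_0^mE^2\tilde k\,f\,dE\le\frac{\rho_*^2}{Cu_0}\int_0^m\tilde k\,S\,dE\le\frac{\eta\,p\,\rho_*^2}{Cu_0}.\tag{4.6}$$

Since $k\le\tilde k$, Eq. (3.3) yields our main result. At every frequency and in every direction,

$$\boxed{\ \nu I_\nu\le\frac{\eta\,p}{4\pi}\int\frac{u_\perp(\mathbf r)}{u_0}\,\rho_*^2(\mathbf r)\,d\ell,\qquad\eta=0.24.\ }\tag{4.7}$$

The limit is linear in $u_\perp$, so it survives averaging over any unresolved field structure. For a tangled field, $u_\perp$ is replaced by $u_B$. The mass, channel, diffusion coefficient and halo size have dropped out, as have the gas, the starlight and the field away from the line of sight.

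The constant is nearly optimal. Take a uniform source, a uniform ordered field, $b=Cu_0E^2$ and direct annihilation with $x_m=0.41$. By Eq. (3.6), the emissivity then equals its bound with 0.231 in place of 0.24.

### 4.3 Comparison with the ARCADE–2 Excess

We first bound $\rho_*^2$, which accounts for leptons diffusing out of the Galactic center. Measure lengths in units of $r_\odot$, and let $A=r_\odot/r_s=0.3411$. Then $\rho^2=\rho_\odot^2\,n(y)/y^2$, with $n(y)=[(1+A)/(1+Ay)]^4$. Angular integration gives

$$(G_t*\rho^2)(r_\odot)=\rho_\odot^2\int_0^\infty w_t(y)\,n(y)\,dy,\qquad w_t(y)=\frac{g_t(1-y)-g_t(1+y)}y,\tag{4.8}$$

where $g_t$ is the one-dimensional Gaussian of variance $2t$. We use three properties of $w_t$.

1. Its integral is $2ve^{-v^2}\int_0^ve^{v'^2}dv'$, with $v=1/(2\sqrt t)$. This peaks at $v=1.502$, the inflection point of Dawson's integral [22], and is below 1.285.
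2. Since $\sup_tg_t(d)=1/(d\sqrt{2\pi e})$, we have $w_t\le0.242/[y(1-y)]$ for $0<y<1$.
3. For $y\le\frac12$, $w_t$ is a regular solution of the radial heat equation with zero initial data. By the maximum principle it is bounded by its largest value at $y=\frac12$, which is at most 0.968.

For $y\ge1$ we have $n\le1$. On $[\frac12,1]$, convexity gives $n-1\le2(1-y)[n(\frac12)-1]$, with $n(\frac12)=1.723$. Finally, $\int_0^{1/2}(n-1)\,dy=0.690$. Therefore

$$\int_0^\infty w_t\,n\,dy\le1.285+0.968\times0.690+0.242\times1.446\ln2<2.2.$$

Since $r^2\rho^2$ decreases with $r$, rescaling Eq. (4.8) shows that $r^2\rho_*^2$ does too. Hence

$$\rho_*^2(r)\le2.2\,\rho_\odot^2\,r_\odot^2/r^2\qquad(r\ge r_\odot).\tag{4.9}$$

The measured background is fitted by [2]

$$T_R=(24.1\pm2.1)\,{\rm K}\,\left(\frac\nu{310\,{\rm MHz}}\right)^{-2.599\pm0.036}.\tag{4.10}$$

At 3.3 GHz, where ARCADE–2 detects it directly, this is 51.6 mK. Known sources provide 9.1 mK [3], which leaves 42.5 mK unexplained.

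An isotropic component must be present towards the Galactic poles, and on those lines of sight $r\ge r_\odot$. At 3.3 GHz, with Eq. (2.3), each ${\rm GeV^2\,cm^{-6}\,kpc}$ of the integral in Eq. (4.7) contributes 6.84 mK. For a tangled field we obtain

$$T_{\rm pole}\le0.135\,{\rm mK}\;\frac{\int_0^\infty B^2dz}{\mu{\rm G}^2\,{\rm kpc}}\left(\frac{3.3\,{\rm GHz}}\nu\right)^3.\tag{4.11}$$

Supplying the unexplained flux thus requires $\int B^2dz>310\ \mu{\rm G}^2\,{\rm kpc}$. Table 1 lists the three field models of Ref. [10], for which the column is $B_0^2z_D/2$. MF3, the strongest, is the one used in Ref. [13].

| Field | $B_0$ (μG) | $z_D$ (kpc) | $\int B^2dz$ (μG² kpc) | Limit on $T_{\rm pole}$ | Fraction of $T_R$ |
|---|---|---|---|---|---|
| MF1 | 4.78 | 2 | 22.8 | 3.1 mK | < 6% |
| MF2 | 5.1 | 1 | 13.0 | 1.8 mK | < 4% |
| MF3 | 9.5 | 4 | 180.5 | 24.4 mK | < 48% |

**Table 1.** Limits at 3.3 GHz. Each row covers all channels, all masses up to 1 TeV, all halo sizes and all the diffusion laws of Section 4.2.

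The fractions scale as $\nu^{-0.4}$. For MF1 and MF2 they stay below one half down to 22 MHz, so for these fields the conclusion does not rest on the ARCADE–2 points alone.

### 4.4 Stratified Fields of Arbitrary Strength

Equation (4.11) weakens as the field grows. In a stratified medium this dependence can be removed. Let the field be tangled, and let its strength, the losses and the horizontal and vertical diffusion coefficients depend on position only through the height $z$. Their dependence on $z$ and $E$ is arbitrary. We also allow a vertical wind, provided that it gives the leptons no energy.

The NFW $\rho^2$ is a product of completely monotone functions of $r$, so by Bernstein's theorem it is a positive mixture of exponentials. Each exponential is in turn a positive mixture of Gaussians $e^{-\lambda(R^2+z^2)}$, where $R$ is the cylindrical radius. It suffices to follow one such Gaussian.

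The height and energy of a lepton evolve independently of its horizontal position. Given their history, the horizontal displacement is an isotropic Gaussian. The initial horizontal position is an independent centered Gaussian, and the radiated power depends only on height and energy. Consequently the column emission

$$\Sigma(R)=\int_{-\infty}^{\infty}4\pi\nu j_\nu\,dz$$

is a positive mixture of the normalized Gaussians $(4\pi t)^{-1}e^{-R^2/4t}$. Maximizing over $t$ shows that each of these is at most $1/(\pi eR^2)$. An absorbing lateral boundary can only lower $\Sigma$.

By Eq. (3.5), the power that a lepton emits per unit $\ln\nu$ is at most $\kappa$ times its loss rate. The total weight of the mixture is therefore at most $\kappa p\int\rho^2d^3r$. The two polar values of $\nu I_\nu$ sum to $\Sigma(r_\odot)/4\pi$, so their mean satisfies

$$\nu\bar I_\nu\le\frac{\kappa\,p}{8\pi^2e\,r_\odot^2}\int\rho^2d^3r=\frac{\kappa\,p\,\rho_s^2r_s^3}{6\pi e\,r_\odot^2}.\tag{4.12}$$

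At 3.3 GHz this is 21.4 mK, or 42% of $T_R$, for any vertical field profile.

### 4.5 The Extragalactic Contribution

We now allow an arbitrary diffusion tensor $D(E,\mathbf r)$ and an arbitrary field. Besides Eq. (3.2), we assume that $b/E^2$ does not increase with $E$. This holds for synchrotron, Compton, bremsstrahlung and ionization losses.

Choose a threshold density $\rho_t$ and split the source as

$$\rho^2=\min(\rho^2,\rho_t^2)+(\rho^2-\rho_t^2)_+,$$

where the subscript denotes the positive part. Let $f_1$ and $f_2$ be the corresponding solutions. The spatially uniform function $\bar f=\rho_t^2S/(Cu_0E^2)$ satisfies

$$-\partial_E(b\bar f)=\rho_t^2\left[s\,\frac b{Cu_0E^2}-S\,\partial_E\frac b{Cu_0E^2}\right]\ge\rho_t^2\,s.$$

Thus $\bar f-f_1$ solves Eq. (3.1) with a non-negative source and non-negative boundary values, so $f_1\le\bar f$. Equation (3.9) then bounds the emission of $f_1$.

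The total losses of $f_2$ cannot exceed the power injected into it, so Eq. (3.5) bounds its emission. Averaging over volume and viewing direction gives, for every $\rho_t$,

$$\langle4\pi\nu j_\nu\rangle\le p\left[\eta\,\rho_t^2\frac{\langle u_B\rangle}{u_0}+\kappa\left\langle(\rho^2-\rho_t^2)_+\right\rangle\right].\tag{4.13}$$

The field enters only through its total energy.

We apply this to collapsed structures at each scale factor $a$, in the stationary approximation of Refs. [5, 8]. In the Thomson regime $u_0\propto a^{-4}$. We parametrize the other inputs by

$$\langle u_B\rangle\le\epsilon\,P_0\,a^{-3},\qquad\left\langle(\rho^2-\rho_t^2)_+\right\rangle\le\rho_w\,\bar\rho\,a^{-3},\tag{4.14}$$

with $P_0=8\times10^{-5}\ {\rm eV\,cm^{-3}}$ and $\bar\rho=1.26\times10^{-6}\ {\rm GeV\,cm^{-3}}$ the present mean DM density. Sunyaev–Zel'dovich tomography gives a present mean thermal pressure of about $7\times10^{-5}\ {\rm eV\,cm^{-3}}$, with smaller comoving values in the past [23]. So $\epsilon=1$ already allows magnetic pressure equal to all the thermal pressure in the universe.

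The background is $\nu I_\nu=(c/4\pi)\int a^4\langle4\pi\nu j_\nu\rangle\,dt$. Here $dt=da/(aH_0\mathcal E)$ and $\mathcal E^2=\Omega_ma^{-3}+\Omega_\Lambda$. We take a flat cosmology with $\Omega_m=0.315$ and $c/H_0=4448$ Mpc. Since $\mathcal E\ge1$, we have $\int_0^1a^4\,da/\mathcal E\le1/5$. The Cauchy–Schwarz inequality gives

$$\int_0^1\frac{da}{\mathcal E}\le\left[\int_0^1a\,da\int_0^1\frac{a^2\,da}{\Omega_m+\Omega_\Lambda a^3}\right]^{1/2}=\left[\frac{\ln(1/\Omega_m)}{6\Omega_\Lambda}\right]^{1/2}<0.531.$$

At 3.3 GHz, with densities in ${\rm GeV\,cm^{-3}}$, the result is

$$T_{\rm eg}\le\left(1950\,\epsilon\,\rho_t^2+37\,\rho_w\right){\rm mK}.\tag{4.15}$$

For smooth halos we set $\rho_t=0$. Then $\rho_w$ is the largest value, $\rho_h$, taken by the mass-weighted density over the epochs considered. An NFW halo of concentration $c_h$ and mean DM density $\rho_{200}$ has mass-weighted density at most

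$$\frac{\rho_{200}\,c_h^3}{9\,[\ln(1+c_h)-c_h/(1+c_h)]^2}.$$

Today $\rho_{200}=8.0\times10^{-4}$. Placing all DM in such halos at all epochs gives $\rho_h=0.04$ for $c_h=10$ and $\rho_h=0.163$ for $c_h=20$. The corresponding limits are 1.5 mK and 6.1 mK, whatever the magnetic field. The unexplained flux requires $\rho_h>1.1$. For smooth halos, this closes the strong-field possibility left open in Ref. [6].

Unresolved substructure can be described by the coarse-grained source $\rho^2+\rho_c\rho$, where $\rho_c$ is the effective density contributed by clumps [24]. Since $\rho_c\rho-\rho_t^2\le\rho_c^2\rho^2/4\rho_t^2$, we may take $\rho_w=\rho_h(1+\rho_c^2/4\rho_t^2)$. Minimizing Eq. (4.15) over $\rho_t$ gives

$$T_{\rm eg}\le\left(37\,\rho_h+270\,\rho_c\sqrt{\epsilon\,\rho_h}\right){\rm mK}.\tag{4.16}$$

For $\rho_h=0.04$, the unexplained flux requires a boost $\rho_c/\rho_h\gtrsim19/\sqrt\epsilon$, however the field is arranged. If the magnetic pressure is 1% of the thermal pressure, this is a boost of about 190.

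The model of Ref. [8] that survives the positron limits lies far outside the budget $\epsilon\le1$. It has fields of at least $8\ \mu$G, or $1.6\ {\rm eV\,cm^{-3}}$, out to eight virial radii around halos above $10^{14}M_\odot$. Suppose that these halos held only 1% of all matter. At a virial overdensity of 360, the magnetized volume fraction would still be $0.01\times8^3/360=0.014$, which gives $\epsilon>250$.

## 5 Final Remarks

The Galactic synchrotron signal of annihilating DM is bounded by a line integral of $B^2\rho_*^2$, multiplied by the single particle-physics parameter that the CMB constrains. The shortfall found in Ref. [13] for a few candidates thereby extends to all channels and all masses up to 1 TeV that obey the CMB bound. It holds for any halo size and any homogeneous diffusion law with $\delta\le1$. The Galactic halo supplies less than 6% of the 3.3 GHz background for MF1 and MF2, and less than half for MF3 or for any stratified medium. Smooth extragalactic halos with $c_h\le20$ add at most 12%.

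The Galactic numbers scale as $p\rho_\odot^2$. Raising $\rho_\odot$ to $0.4\ {\rm GeV\,cm^{-3}}$ multiplies them by 1.8. The MF1 and MF2 exclusions remain strong, but the MF3 and stratified limits then become comparable to the unexplained flux. Substructure near the Sun would raise $\rho_*^2$ in a similar way.

Several possibilities are not excluded here. If the cross section grows with velocity, the inequalities still apply to a source bounded by $p\rho^2$, but Eq. (2.3) does not. Reacceleration [8] supplies energy that Eq. (3.1) omits. Galactic winds and inhomogeneous diffusion are covered only in the stratified case. Finally, extragalactic substructure can reach the observed level only if it meets the requirements of Eqs. (4.15) and (4.16).
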